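\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\br}{\mathfrak b}
\newcommand{\bd}{\partial}
\newcommand{\defn}[1]{\textbf{#1}}

\begin{document}

\title{The bridge number of satellites with higher genus companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset S^3$ be a handlebody of genus $h\geq 2$ whose exterior has incompressible boundary. Let $T\subset V$ be a knot, link, or spatial graph meeting every essential disc of $V$ at least $\omega\geq 1$ times. We show that $V$ has a spine of bridge number at most $Ch^2(\br(T)/\omega+h)$, where $C$ is a universal constant. This extends Schubert's satellite theorem to companions of every genus. Along the way, we show that any closed incompressible surface of genus $h$ and waist $\omega$ in the exterior of $T$ can be isotoped in $S^3$ to have $O(h(\br(T)/\omega+h))$ critical points. The leading factor $h$ in this bound is necessary. In particular, the literal analogue of Schubert's inequality fails in every genus $h\geq 2$.
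\end{abstract}

\maketitle

\section{Introduction}

Schubert \cite{Schubert} introduced the bridge number $\br$ in order to study the companions of a knot. His main inequality says that a satellite pays for the complexity of its companion once for each time it is forced to follow it.

\begin{theorem*}[Schubert]
Suppose that a knot $T$ lies in a solid torus in $S^3$ with nontrivial core $K$ and meets every meridian disc at least $\omega$ times. Then $\br(T)\geq \omega\,\br(K)$.
\end{theorem*}

Schultens \cite{Schultens} gave a short proof using Morse theory. Taylor and Tomova \cite{TT} extended the inequality to links and spatial graphs and proved an analogue for genus one bridge number. All of these results concern essential tori, and so say nothing about hyperbolic knots, whose exteriors may still contain closed essential surfaces of higher genus.

What happens when the solid torus is replaced by a handlebody $V$? This question is raised in the introduction of \cite{TT}. Let $\br(V)$ be the least bridge number of a spine of $V$. Taylor and Tomova give evidence against the obvious guess $\br(T)\geq\omega\,\br(V)$ and express the hope that some suitable extension of Schubert's theorem holds. We prove one, with no further restriction on $V$.

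\begin{theorem}[Main Theorem]\label{main}
There is a universal constant $C$ with the following property. Let $V\subset S^3$ be a handlebody of genus $h\geq2$ whose exterior has incompressible boundary. Let $T$ be a knot, link, or spatial graph in the interior of $V$ that meets every essential disc of $V$ at least $\omega\geq1$ times. Then
\[
\br(V)\leq C h^2\left(\frac{\br(T)}{\omega}+h\right).
\]
\end{theorem}

Since $\br(T)\geq\omega$ (Lemma \ref{minimal}), this gives $\br(T)\geq \omega\,\br(V)/(2Ch^3)$. Thus, in each genus, Schubert's inequality holds up to a multiplicative constant.

The Main Theorem comes from a statement about arbitrary closed surfaces, which need not bound handlebodies. For a closed surface $Q\subset S^3$, let $\br(Q)$ be one quarter of the least number of critical points of a height function on a surface isotopic to $Q$.

\begin{theorem}\label{surfaces}
Let $T\subset S^3$ be a knot, link, or spatial graph, and let $Q\subset S^3\setminus T$ be a closed connected surface of genus $h\geq2$. Suppose that every compressing disc for $Q$ in $S^3$ meets $T$ at least $\omega\geq1$ times. There is a universal constant $C$ such that:
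\begin{enumerate}
\item $\br(Q)\leq Ch\,(\br(T)/\omega+h)$.
\item If $T$ lies on one side of $Q$ and the other side is anannular, then $\br(Q)\leq C(\br(T)/\omega+h)$.
\end{enumerate}
\end{theorem}

A handlebody can be in simple Morse position without resembling the neighborhood of any simple graph. The second ingredient recovers such a graph.

\begin{theorem}\label{spines}
There is a universal constant $C$ such that every handlebody $V\subset S^3$ of genus $h\geq1$ satisfies
\[
\br(\bd V)\leq\br(V)\leq Ch\,\br(\bd V).
\]
\end{theorem}

Finally, the constants must depend on the genus.

\begin{theorem}\label{examples}
Let $h\geq2$, let $c<h$, and let $c'$ be any real number. There are a genus $h$ handlebody $V$, a knot $T\subset V$, and $\omega\geq 2$, satisfying the hypotheses of the Main Theorem, such that
\[
\br(V)\geq\br(\bd V)>c\,\frac{\br(T)}{\omega}+c'.
\]
\end{theorem}

\begin{remark}
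The coefficient of $\br(T)/\omega$ in Theorem \ref{surfaces}(1) is therefore optimal up to a universal factor. For the Main Theorem we show only that the best coefficient lies between $h$ and $Ch^2$. We have not computed $C$, and all of our results concern genus zero bridge number.
\end{remark}

\subsection{Comparisons and Consequences}

Earlier work on this question is by classification in small cases. Ozawa \cite{Oz3} described the genus two incompressible and meridionally incompressible surfaces in the exteriors of 3-bridge knots, and Eudave-Mu\~noz \cite{EM} treated knots of genus one bridge number two. Their examples are the evidence cited in \cite{TT}. Blair \cite{Blair} obtained a lower bound for bridge number from a Conway sphere. We know of no earlier general upper bound for $\br(V)$ in terms of $\br(T)$ and $h\geq 2$, even when $\omega=1$.

The largest permissible $\omega$ in Theorem \ref{surfaces} is the \emph{waist} of $Q$ \cite{OzWaist}. Counts of critical points on knotted surfaces were studied by Kuiper and Meeks \cite{KM} in connection with total absolute curvature. The bridge number of a particular spine can exceed $\br(V)$ by an arbitrary amount \cite{CP}, so the choice of spine matters.

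Theorem \ref{surfaces}(2) and Theorem \ref{spines} give a better bound for anannular exteriors, such as those that are hyperbolic with totally geodesic boundary.

\begin{corollary}
If the exterior of $V$ in the Main Theorem is anannular, then $\br(V)\leq Ch\,(\br(T)/\omega+h)$ for a universal constant $C$.
\end{corollary}

\subsection{Overview of the methods}

We use Morse functions whose regular levels are unions of spheres. They play the role of the multiple bridge surfaces of \cite{TT}.

To prove Theorem \ref{surfaces}, we first arrange that $Q$ has only $2h-2$ saddles, together with circles of extrema called folds. We then discard $T$ and keep only a system of weights recording where it used to be. The weights show that the folds come in $O(\br(T)/\omega+h)$ parallel families. They do not bound the size of a family, since $Q$ may spiral. However, the families all lie in a submanifold $F\times S^1$ with $F$ planar, and there $Q$ is the product of $O(h)$ arcs with $S^1$. A theorem of Matou\v{s}ek, Sedgwick, Tancer, and Wagner \cite{MSTW} untangles these arcs.

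To prove Theorem \ref{spines}, we thin the level surfaces inside $V$ until one is an essential disc, cut along it, and repeat. Thinning shrinks $V$, so the pieces must later be reconnected across the collar left behind. We do this by following a level surface back through its ancestors, of which there are few.

Several steps adapt known ideas. The removal of inessential saddles and Lemma \ref{pop} follow Schultens \cite{Schultens}; see also \cite{OzRep}. The cancellation in Lemma \ref{minimal} is a simple case of cancelling the matched pairs of \cite{TT}. Section \ref{sec:thin} uses the weak reduction and thin position of Casson--Gordon \cite{CG}, Gabai \cite{Gabai}, and Scharlemann--Thompson \cite{ST}, for surfaces with boundary as in Bachman \cite{Bachman}.

The paper is organized as follows.
\begin{enumerate}
\item Section \ref{sec:notation} fixes notation and shows how to return to an ordinary height function.
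\item Section \ref{sec:folds} introduces weights and counts the families of folds.
\item Section \ref{sec:untangle} proves Theorem \ref{surfaces}.
\item Section \ref{sec:thin} finds a level essential disc in a handlebody. It is independent of Sections \ref{sec:folds} and \ref{sec:untangle}.
\item Section \ref{sec:conclude} proves Theorem \ref{spines} and the Main Theorem.
\item Section \ref{sec:examples} proves Theorem \ref{examples}.
\end{enumerate}

\section{Notation and Definitions}\label{sec:notation}

We work in the smooth category and round corners without comment. All constants implied by $O(\cdot)$ are universal. A 3-manifold is \defn{anannular} if each properly embedded incompressible annulus in it is $\bd$-parallel.

Spatial graphs have no vertices of degree zero or one, and may have knot components. As in \cite{TT}, a \defn{bridge sphere} for $T$ is a sphere $H$ transverse to $T$ such that the part of $T$ on each side is a forest, isotopic into $H$ relative to its endpoints. The number $\br(T)$ is the minimum of $|H\cap T|/2$.

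\subsection{Spherical functions}

A \defn{height function} is a Morse function on $S^3$ with two critical points. Any two differ by an isotopy of $S^3$ and a reparametrization of $\mathbb R$, so we may vary the function instead of moving a surface or graph.

\begin{definition}
A Morse function $f\colon S^3\to\mathbb R$ is \defn{spherical} if every component of every regular level is a sphere.
\end{definition}

Let $c_i$ be the number of critical points of index $i$. Since spheres in $S^3$ separate, $f$ is spherical exactly when each 1-handle joins distinct components of a sublevel set. This says that $c_0-c_1=1$, or equivalently that
\begin{equation}\label{spherical}
c_3-c_2=1.
\end{equation}

\begin{lemma}\label{pop}
Let $f$ be spherical.
\begin{enumerate}
\item If a closed surface $Q$ misses the critical points of $f$, and $f|_Q$ is Morse with $N$ critical points, then $\br(Q)\leq N/4$.
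\item If a graph $G$ misses the critical points of $f$, then some height function agrees with $f$ near $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), suppose that $p$ has index 2. It splits a level sphere into two spheres, which bound disjoint balls on their upper sides. Run an ascending arc from $p$ into each ball. Continue it within the closure of one side of $Q$ until it reaches a local maximum of $f$ on that closure. This point is a local maximum of $f$ or of $f|_Q$. In the second case, cross $Q$ transversally and continue. An ascending arc cannot leave its ball, so we obtain an embedded arc through $p$ joining two maxima of $f$.

Extend this arc slightly. On a thin tube around it, choose coordinates $(s,x)\in[0,1]\times D^2$ in which $f=g(s)-|x|^2$ and $Q$ is a union of discs $\{s=\text{constant}\}$. (Take $x$ from Morse coordinates at the critical points and at the crossing points.) Add $\rho(|x|)k(s)$ to $f$. Here $\rho$ is a nonincreasing bump function with $\rho(0)=1$, and $k\geq0$ is compactly supported and chosen so that $g+k$ has a single critical point, a nondegenerate maximum. The new function strictly decreases in $|x|$. It therefore has one critical point in the tube, and still has $N$ critical points on $Q$. By \eqref{spherical}, it is spherical.

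Repeat this to remove all critical points of index 2, and apply the same argument to $-f$ to remove those of index 1. The result is a height function. For (2), choose the arcs disjoint from $G$.
\end{proof}

\subsection{Length}

The \defn{length} of an embedded graph, with respect to $f$, is the least number of arcs in a subdivision such that $f$ is strictly monotone or constant on each arc. We require the graph to miss the critical points of $f$.

\begin{lemma}\label{length}
If a spatial graph $G$ has length $L$ with respect to a spherical function, then $\br(G)\leq2L$.
\end{lemma}

\begin{proof}
By Lemma \ref{pop} we may use a height function. Raise the midpoint of each level arc slightly, so that $G$ consists of at most $2L$ monotone arcs. Drag all of their endpoints high up along disjoint vertical rays. Each arc now has a single minimum. Drag these minima down in the same way. A level sphere in between is a bridge sphere meeting each arc twice.
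\end{proof}

\begin{lemma}\label{skeleton}
Let $Q$ be a closed connected surface with a Morse function having $N$ critical points. Any three points of $Q$ lie in a tree of length $O(N)$. There is also a graph in $Q$ that carries $\pi_1(Q)$ and whose local minima are minima of the function.
\end{lemma}

\begin{proof}
For a generic gradient flow, the descending arcs from the saddles to the minima form the required graph. Add descending arcs from the three points and pass to a subtree.
\end{proof}

\section{Folds and Weights}\label{sec:folds}

\begin{assumption}\label{surface assumption}
In this section and the next, $T$, $Q$, $h$, and $\omega$ are as in Theorem \ref{surfaces}, and $\beta=\br(T)/\omega$.
\end{assumption}

\subsection{Tidy pairs}

A \defn{fold} of $f|_Q$ is a level circle of Morse--Bott maxima (a \defn{crest}) or minima (a \defn{trough}).

\begin{definition}
The pair $(Q,f)$ is \defn{tidy} if $f$ is spherical, $Q$ misses its critical points, and the critical set of $f|_Q$ consists of folds and nondegenerate saddles. The \defn{events} are the folds, the saddles, and the critical points of $f$. We take them to be at distinct heights.
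\end{definition}

By Euler characteristic, a tidy pair has exactly $2h-2$ saddles, and every level curve is essential in $Q$.

The space of components of levels of $f$ is a tree. Mark the events on it, and choose one level sphere on each edge between consecutive marks. These spheres cut $S^3$ into \defn{pieces}, each containing one event. There are four types.
\begin{itemize}
\item A \defn{ball} contains a maximum or minimum of $f$ and is disjoint from $Q$.
\item A \defn{junction} contains a critical point of index 1 or 2. Its three boundary spheres are a waist and two legs, and it meets $Q$ in vertical annuli.
\item A \defn{saddle piece} is $S^2\times I$. It meets $Q$ in one pair of pants and in vertical annuli.
\item A \defn{fold piece} is $S^2\times I$. It meets $Q$ in one annulus containing a fold and in vertical annuli.
\end{itemize}
Conversely, any decomposition of $S^3$ by co-oriented spheres into such pieces comes from a tidy pair. Product pieces, in which $Q$ is vertical, can be absorbed into their neighbors.

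The surface $Q$ cuts the chosen spheres into \defn{regions} and the pieces into \defn{cells}. Each cell has top regions and bottom regions. A cell whose closure contains no event is a product $X\times I$, and we call it a \defn{product cell}. A junction has one other cell, its \defn{junction cell}, and a saddle piece has two \defn{saddle cells}. Each of these has at most three regions.

A crest also has two adjacent cells. The \defn{inner cell} is a solid torus with no top region and one bottom region, an annulus $R$. The \defn{outer cell} has two bottom regions $X_1,X_2$, on either side of $R$, and one top region $X\cong X_1\cup R\cup X_2$. The fold is \defn{regular} if $X_1$ and $X_2$ are both annuli, and \defn{irregular} otherwise. We use the same terms for troughs, with top and bottom exchanged.

\begin{definition}
Suppose that each region $X$ has a weight $w(X)\geq0$. The \defn{defect} of a cell is the total weight of its top regions minus that of its bottom regions. The \defn{variation} is the sum of the absolute values of all defects. We call $w$ a \defn{weighting} if each disc region has weight at least 1 and the variation is at most $4\beta$. If $T$ lies on one side of $Q$, we also require $w$ to vanish on the other side.
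\end{definition}

\begin{proposition}\label{exists}
After an isotopy of $Q$, there is a tidy pair $(Q,f)$ with a weighting.
\end{proposition}

\begin{proof}
For $p\in T$, let $d(p)$ be the number of germs of $T$ leaving $p$ upward minus the number leaving downward. Using a minimal bridge sphere, choose a height function $f$ for which $\sum_p|d(p)|=4\br(T)$. Take $f|_Q$ to be Morse and generic. We will change $f$ and move $Q$ only in the complement of $T$.

Consider a maximum of $f|_Q$; minima are treated symmetrically. Follow the level circles around it down to the first saddle, and let $\delta\subset Q$ be the disc swept out, stopped just above the saddle. The level curve through the saddle is a figure eight. The circle $\bd\delta$ runs parallel either to one lobe or to the whole figure eight.

Let $\delta^*$ be a parallel copy of $\delta$, pushed off on the side away from the figure eight and extended down to a level just below the saddle. It misses $Q\cup T$, and $f|_{\delta^*}$ has one critical point. Choose coordinates $(x,u)$ on a thin product neighborhood of $\delta^*$ with $f(x,u)=f(x)+\epsilon u$. Let $g\leq f|_{\delta^*}$ be a reparametrization of $f|_{\delta^*}$ that agrees with it near the boundary and is nearly constant. Subtract $\rho(u)(f(x)-g(x))$ from $f$, for a bump function $\rho$. New critical points occur only on the line through the maximum of $\delta^*$. For suitable $\rho$ there are two, of indices 2 and 3, so $f$ remains spherical. The effect is to compress the nearby level spheres along $\delta^*$.

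Now $\bd\delta$ bounds a level disc in the thin region between $\delta$ and $\delta^*$. Isotope $\delta$ to this disc and lower it to the level of the saddle. If it fills a lobe, a small tilt cancels the maximum and the saddle. Otherwise, the disc and a neighborhood of the saddle form a level annulus joining the two lobes, which we round into a crest. Perform cancellations of the first kind for as long as possible. The remaining extrema are of the second kind and have distinct saddles. Converting each into a fold gives a tidy pair.

Put $w(X)=|X\cap T|/\omega$. A disc region is a compressing disc for $Q$, so it has weight at least 1. The defect of a cell is $\omega^{-1}\sum d(p)$, summed over the points of $T$ in the cell. Hence the variation is at most $4\beta$.
\end{proof}

From now on $T$ plays no role.

\begin{assumption}
Among all tidy pairs with a weighting and with surface isotopic to $Q$ in $S^3$, the pair $(Q,f)$ has the fewest events.
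\end{assumption}

\subsection{Stacks}

Start in the inner cell of a crest and move down through product cells until reaching a cell that is not a product cell. The crest \defn{rests on} that cell. For a trough we move upward and use the same phrase. No crest rests on the inner cell of a trough, for then $Q$ would be a torus.

\begin{lemma}\label{minimal}
The following hold.
\begin{enumerate}
\item Both legs of each junction meet $Q$. There are at most $2\beta$ balls and at most $2\beta$ junctions, and $\beta\geq1$.
\item No crest rests on the outer cell of a trough, and no trough rests on the outer cell of a crest.
\end{enumerate}
\end{lemma}

\begin{proof}
Merging cells does not increase the variation. So if a chosen sphere misses $Q$, the side of it not containing $Q$ is a single ball piece. That sphere is not a leg of a junction, since the ball and the junction together would form a product piece.

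It follows that each ball is adjacent to a fold piece, whose other sphere meets $Q$ in exactly two circles. That sphere has two disc regions, so these two pieces contribute at least 2 to the variation. There are thus at most $2\beta$ balls. The balls are the leaves of a tree whose trivalent vertices are the junctions, so their number is two more than the number of junctions. This proves (1).

For (2), suppose that a crest $\sigma$ rests on the outer cell of a trough $\sigma'$. Let $U$ be the union of the inner cell of $\sigma$ with the product cells between it and that outer cell. It is a solid torus. Its bottom is an annulus $R_0$, which is one of the two top regions of the outer cell of $\sigma'$. Push the annulus $Q\cap\bd U$ down across $U$. This removes $\sigma$ and the vertical annuli in $\bd U$. It also replaces the fold annulus of $\sigma'$ and one vertical annulus beside it by a single vertical annulus. The other events are unaffected, so the new pair is tidy and has two fewer events.

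Each region in $U$ merges with its two neighbors. Give the merged region the sum of the weights of those two neighbors. If it is a disc, then so was one of the neighbors. Discarding the defects of the cells of $U$ lowers the variation by at least $w(R_0)$. The outer cell of $\sigma'$ loses the region $R_0$, which raises the variation by at most $w(R_0)$. Every other new defect is a sum of old defects of cells outside $U$, each used once. We therefore have a weighting, contrary to minimality. The other case is symmetric.
\end{proof}

A \defn{stack} is a maximal sequence $\sigma_1,\dots,\sigma_k$ of folds in which $\sigma_{i+1}$ rests on the outer cell of $\sigma_i$. By Lemma \ref{minimal}, the stacks partition the folds, each consists entirely of crests or entirely of troughs, and $\sigma_1$ rests on a junction cell or a saddle cell.

\begin{proposition}\label{stacks}
There are $O(\beta+h)$ stacks and $O(\beta+h)$ irregular folds.
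\end{proposition}

\begin{proof}
Distinct stacks start at distinct regions of junction cells or saddle cells, and there are $O(\beta+h)$ such regions.

Suppose that $\sigma_i$ is irregular and is not last in its stack. Its region $X$ is then an annulus, so $\chi(X_1)+\chi(X_2)=0$. Hence one of $X_1,X_2$ is a disc. Consider the outer cell of $\sigma_i$, the inner cell of $\sigma_{i+1}$, and the product cells between them. Their defects sum to $\pm(w(X_1)+w(X_2))$, so they contribute at least 1 to the variation. Distinct folds use disjoint sets of cells. Thus at most $4\beta$ irregular folds are not last in their stacks.
\end{proof}

\section{Untangling}\label{sec:untangle}

We use the following result.

\begin{theorem}[{Matou\v{s}ek--Sedgwick--Tancer--Wagner \cite[Theorem 1.1]{MSTW}}]\label{untangle}
Let $F$ be a compact planar surface. Suppose that $F$ contains a system of $m$ disjoint properly embedded arcs and another system of $k$ disjoint properly embedded arcs. There is a homeomorphism of $F$, fixing $\bd F$ pointwise, that takes the first system to one crossing the second $O(mk)$ times. The constant does not depend on $F$.
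\end{theorem}

A small perturbation replaces each fold by two nondegenerate critical points. By Lemma \ref{pop}, it is therefore enough to bound the number of folds.

\begin{proof}[Proof of Theorem \ref{surfaces}(1)]
Let $Q^\circ$ be obtained from $Q$ by removing the pairs of pants in the saddle pieces. It consists of $m\leq3h-3$ annuli and contains all the folds. Call a cell \defn{annular} if it is a product cell over an annulus, an inner cell, or the outer cell of a regular fold. Let $Y$ be the union of the closures of the annular cells with a thin product neighborhood of $Q^\circ$.

Each of these sets is foliated by level circles, and we can choose the foliations to match and to include the level circles of $Q^\circ$. So $Y$ is a circle bundle over a compact surface $F$, possibly disconnected. As $S^3$ contains no Klein bottle and no nonseparating torus, $F$ is planar and $Y=F\times S^1$. We have $Q\cap Y=\alpha\times S^1$, where $\alpha$ is a system of $m$ arcs. The function $f$ descends to a function $\bar f$ on $F$ with no critical points. Its level sets contain no circles, since no level of $f$ contains a torus.

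The function $\bar f$ is strictly monotone along $\bd F$ except in the following places.
\begin{itemize}
\item There is a level arc of $\bd F$ at each end of each arc of $\alpha$.
\item There is a level arc wherever an annular cell meets a nonannular cell along a region. That region is an annulus, so the nonannular cell is a junction cell, a saddle cell, or the outer cell of an irregular fold.
\item There is an extremum on the outer side of each irregular fold.
\end{itemize}
By Lemma \ref{minimal} and Proposition \ref{stacks}, there are $O(\beta+h)$ such places. From each, extend level segments into $F$, in both directions where possible, until they meet $\bd F$. We obtain $k=O(\beta+h)$ arcs that cut $F$ into discs, each swept out trivially by level arcs.

Apply Theorem \ref{untangle} in each component of $F$. We get a homeomorphism $\varphi$, fixing $\bd F$, such that these $k$ arcs divide $\varphi(\alpha)$ into $O(mk+m)$ subarcs. Each subarc has its ends on the top or bottom edge of its disc. After an isotopy of $F$, each has at most one extremum.

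Extend $\varphi\times\mathrm{id}$ by the identity outside $Y$. This is an orientation-preserving homeomorphism of $S^3$, so it takes $Q$ to an isotopic surface. That surface has $2h-2$ saddles and $O(h(\beta+h))$ folds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}(2)]
Let $E$ be the anannular side. We claim that no regular fold has its outer cell in $E$.

Suppose that $\sigma$ is such a fold, say a crest. Its region $X_1$ is an incompressible annulus in $E$, so it is parallel through a solid torus $U\subset E$ to an annulus $A\subset Q$. The annulus $A$ contains no saddles. Isotope $A$ across $U$ to a single fold annulus lying just beside $X_1$. The existing pieces only lose annuli, so the new pair is tidy. Give each new region the sum of the weights of the old regions it contains. As weights vanish in $E$, this is a weighting. By minimality, $A$ contains only one fold.

If $U$ lies above $X_1$, that fold is $\sigma$. Then $\bd A$ is $\bd R$ rather than $\bd X_1$, which is absurd. So the fold is a trough $\sigma'$, joined to $\bd X_1$ by vertical annuli. The solid torus $U$ consists of the inner cell of $\sigma'$ and the cells between these annuli. None of these is a junction cell, since both legs of a junction meet $Q$. Thus $\sigma'$ rests on the outer cell of $\sigma$, contradicting Lemma \ref{minimal}(2). This proves the claim.

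Along a stack, the outer cells alternate between the two sides of $Q$. By the claim, a stack of $k$ folds contains at least $(k-1)/2$ irregular folds. Proposition \ref{stacks} now shows that there are $O(\beta+h)$ folds in all.
\end{proof}

\section{Thinning a Handlebody}\label{sec:thin}

\begin{assumption}
In this section, $V\subset S^3$ is a handlebody of positive genus and $f$ is spherical. The critical points of $f$ miss $\bd V$, the restriction $f|_{\bd V}$ is Morse, and all critical values are distinct.
\end{assumption}

\subsection{Thick and thin surfaces}

A \defn{level surface} is a component of $V\cap f^{-1}(t)$ for a regular value $t$. Level surfaces are planar. An \defn{upper event} is either a critical point of $f$ in $V$ of index 2 or 3, or a saddle or maximum of $f|_{\bd V}$ at which $f$ increases in the outward direction. A \defn{lower event} is an upper event for $-f$. We say that $f$ is \defn{adapted} to $V$ if every critical point of $f$ in $V$, and every critical point of $f|_{\bd V}$, is an upper or lower event.

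On passing upward through an upper event, a level surface is compressed along a circle, or is $\bd$-compressed along an arc, or is a sphere or disc that disappears. We allow the circle or arc to be inessential.

For adapted $f$, the space of components of levels of $f|_V$ is a graph whose vertices are the events. On each edge running up from a lower event to an upper event, choose a \defn{thick} level surface. On each edge running up from an upper event to a lower event, choose a \defn{thin} one. These surfaces cut $V$ into \defn{upper bodies} and \defn{lower bodies}, containing only upper events and only lower events respectively.

Each upper event has just one edge below it, and symmetrically for lower events. So each body $W$ is adjacent to exactly one thick surface $\bd_+W$. Let $\bd_-W$ be the union of the thin surfaces adjacent to $W$. The two bodies adjacent to a thick surface form a \defn{block}.

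Writing $b_1$ for the first Betti number, put
\[
\gamma=\sum_{P\text{ thick}}b_1(P)-\sum_{P\text{ thin}}b_1(P)
=\sum_{W\text{ upper}}\bigl(b_1(\bd_+W)-b_1(\bd_-W)\bigr).
\]
Every term of the last sum is nonnegative.

\begin{definition}
The pair $(V,f)$ is \defn{$M$-bounded} if $f$ is adapted, the genus of $V$ and $\gamma$ are at most $M$, and every thick or thin surface has at least one and at most $M$ boundary circles.
\end{definition}

\begin{lemma}\label{adapt}
If a height function has $N$ critical points on $\bd V$, then there is a spherical function $f$, with the same restriction to $\bd V$, such that $(V,f)$ is $N$-bounded.
\end{lemma}

\begin{proof}
At a maximum of $f|_{\bd V}$ where $f$ decreases outward, reverse the normal derivative. This is done by creating a cancelling pair on the normal line, with the index 2 point inside $V$ and the index 3 point outside. Treat minima symmetrically. The result is adapted and spherical.

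A closed level surface can only occur above or below all of $\bd V$, between two events of the same kind. So it is neither thick nor thin. Among upper events, only saddles and index 2 points lower $b_1$, each by at most one. Hence $\gamma\leq N$. The genus of $V$ and the number of circles in any level of $\bd V$ are also at most $N$.
\end{proof}

An \defn{essential disc} for a thick or thin surface is a compressing disc, or a $\bd$-compressing disc whose other boundary arc lies in $\bd V$. We write $P|_D$ for the result of compressing or $\bd$-compressing $P$ along $D$.

A \defn{disc system} for a body $W$ is a collection of disjoint discs, each meeting $\bd_+W$ in a circle or in an arc whose complementary boundary arc lies in $\bd V$. It must cut $W$ into $\bd_-W\times I$ and balls, with each ball meeting $\bd V$ in at most one disc. The descending discs of the events in an upper body form a disc system. Conversely, a disc system with any ordering of its discs comes from a function on $W$ having only upper events. These bodies are the $\bd$-compression bodies of \cite{Bachman}, and they have the usual properties.

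\begin{lemma}\label{bodies}
Let $W$ be a body such that no component of $\bd_-W$ is a disc.
\begin{enumerate}
\item There is no essential disc for $\bd_-W$ in $W$. Every disc in $W$ with boundary in $\bd V$ is inessential in $V$.
\item Cutting $W$ along an essential disc $D$ for $\bd_+W$ yields manifolds that again have disc systems.
\item If $\bd_+W$ has no essential disc in $W$, then either $W$ is a product $\bd_-W\times I$, or $\bd_+W$ is a disc and $W$ is a ball.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a disc system. Surgery along innermost circles and outermost arcs would make a disc violating (1) disjoint from the system. It would then lie in $\bd_-W\times I$ or in one of the balls, which is impossible. For (2), surger the system along innermost and outermost subdiscs of $D$, discarding any disc that misses $\bd_+W$. It remains a disc system and eventually misses $D$. Then $D$ cuts a ball from one of the complementary pieces. In (3), each disc of the system is inessential and only cuts off a ball.
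\end{proof}

\subsection{Shrinking}

A \defn{shrinking} of $(V,f)$ is a pair $(V_1,f_1)$ such that $V_1$ is the complement in $V$ of a collar of $\bd V$, and $f_1$ is a spherical function equal to $f$ outside $V$ and near $\bd V$. We identify $V_1$ with $V$ using the collar.

\begin{lemma}\label{shrink}
Either of the following can be achieved by a shrinking.
\begin{enumerate}
\item Replace the events in a body $W$ by those given by any ordered disc system. The function is unchanged near the thick and thin surfaces.
\item Reverse the order of the lower event just below a thick surface and the upper event just above it, provided they correspond to disjoint essential discs. The function is changed only near these discs.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), assume that $W$ is an upper body. Choose a function $g$ on $W$ realizing the new events. Since $f$ exceeds its value on $\bd_+W$ throughout the rest of $W$, we may put all the new events just above $\bd_+W$ and arrange that $g\leq f$, with equality near $\bd_\pm W$. Extend $g$ by $f$ to $V$. For any function on $W$ with only upper events, the numbers of interior critical points satisfy
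\[
2(c_2-c_3)=\chi(\bd_-W)-\chi(\bd_+W)+\chi(W\cap\bd V).
\]
So $f$ and $g$ have the same value of $c_3-c_2$ in $V$.

In (2), obtain $g\leq f$ by the usual rearrangement of critical values: lower $f$ near the descending disc of the upper event until that event is just below the lower one.

In both cases, every critical point on $\bd V$ in the support of $f-g$ is an upper event. At a regular point of $f|_{\bd V}$, some outward direction increases $f$. So we can choose an outward vector field $\xi$ on a thin collar with $\xi f>0$ over that support. We can choose $g$ so that $\xi g>0$ there too. Let $\rho$ be 0 near $\bd V$ and 1 outside the collar, with $\xi\rho\leq0$, and put $f_1=f-\rho(f-g)$. Over the support of $f-g$ in the collar,
\[
\xi f_1=(1-\rho)\,\xi f+\rho\,\xi g-(\xi\rho)(f-g)>0.
\]
Thus $f_1$ has no critical points in the collar and equals $g$ on its complement $V_1$. It is spherical by \eqref{spherical}.
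\end{proof}

Call $(V,f)$ \defn{reduced} if no thin surface is a disc and no body is a product. In that case no thick surface is a disc either, for its block would be all of $V$ and would be a ball. By Lemma \ref{bodies}(3), each thick surface then has essential discs in both adjacent bodies.

\begin{lemma}\label{weak}
If $(V,f)$ is $M$-bounded and reduced, some thick surface has disjoint essential discs in its two adjacent bodies.
\end{lemma}

\begin{proof}
Choose an essential disc of $V$ meeting the thin surfaces minimally. Every curve of intersection is essential in the thin surfaces. Passing to an innermost or outermost subdisc if necessary, we get a disc $\Delta$ in a single block. It is either an essential disc of $V$ or an essential disc for a thin surface. Suppose that the thick surface $P$ of this block has no disjoint pair of discs.

Each of the two bodies has a spine, consisting of its thin surfaces and a graph dual to a disc system. The complement of these spines in the block is swept out by copies $P_t$ of $P$, for $0<t<1$. Put $\Delta$ in general position.

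For regular $t$, some curve of $\Delta\cap P_t$ is essential in $P_t$. Otherwise, surgery would give a disc of the same kind as $\Delta$ inside one body, contradicting Lemma \ref{bodies}(1). Choose an essential curve that is innermost or outermost in $\Delta$, on the side away from the thin surfaces. After surgery along inessential curves, it is the intersection with $P_t$ of an essential disc above or below $P_t$. Label $t$ \emph{up} or \emph{down} accordingly. The curves of $\Delta\cap P_t$ are disjoint, so no $t$ has both labels.

For $t$ near 1, a small disc dual to an edge of the upper spine misses $\Delta$. Some such disc is essential, because the upper body is not a product. So $t$ is not labelled down. Similarly, $t$ near 0 is not labelled up. The label must therefore change at some tangency. But the curves just before and just after a single tangency can be made disjoint in $P$. This gives a disjoint pair of discs, a contradiction.
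\end{proof}

\begin{lemma}\label{count}
Suppose that $(V,f)$ is $M$-bounded and reduced. In each body, form an ordered disc system by successively cutting along essential discs until none remain. The resulting function has at most $C_0M$ critical points on $\bd V$, for a universal constant $C_0$.
\end{lemma}

\begin{proof}
Put $\delta(W)=\chi(\bd_-W)-\chi(\bd_+W)$. An essential cut of a component with $\chi<0$ lowers the sum of $\max(0,-\chi)$ over all components by at least one. So at most $\delta(W)$ cuts are of this kind, and they produce at most $\delta(W)+1$ components. Each remaining cut turns an annulus into one or two discs. Hence there are at most $2\delta(W)+1$ cuts and $2\delta(W)+2$ balls. This gives at most $4\delta(W)+3$ critical points on $W\cap\bd V$. Also, $\delta(W)\geq1$ whenever $\bd_-W\neq\varnothing$.

Let $p$ and $q$ be the numbers of thick and thin surfaces. The sum of $\delta$ over the upper bodies, and likewise over the lower bodies, is $x=\gamma-p+q$. The graph with a vertex for each block and an edge for each thin surface has first Betti number at most the genus of $V$. So $x\leq2M$. If $p>1$, every block is adjacent to a thin surface, and then $p\leq2x$. The total count is at most $8x+6p=O(M)$.
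\end{proof}

\subsection{Finding a level disc}

A \defn{tether} for a shrinking $(V',f')$ of $(V,f)$ is an arc from $\bd V$ to $\bd V'$ that is isotopic to a fiber of the collar between them.

\begin{proposition}\label{stage}
Suppose that $(V,f)$ is $M$-bounded and has $n$ critical points on $\bd V$. There is an $M$-bounded shrinking $(V',f')$ such that:
\begin{enumerate}
\item some thin surface $\Delta$ is an essential disc of $V'$;
\item $f'$ has at most $\max(n,C_0M)$ critical points on $\bd V'$;
\item some tether of length $O(M)$ ends on $\bd\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
As long as no thin surface is an essential disc, perform the first available move from this list.
\begin{enumerate}
\item[(a)] If a thin surface is an inessential disc, delete the ball it cuts off and round the disc into a single maximum or minimum. Then shrink slightly, leaving the function unchanged.
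\item[(b)] If a body is a product, use Lemma \ref{shrink}(1) to remove all of its events. Its thick and thin surfaces cease to be thick and thin, and the neighboring bodies merge.
\item[(c)] Otherwise the pair is reduced. Let $D$ and $D'$ be disjoint essential discs for a thick surface $P$, as in Lemma \ref{weak}. Use Lemma \ref{shrink}(1) to install disc systems as in Lemma \ref{count}, beginning with $D$ and $D'$ in the two bodies adjacent to $P$. Then exchange the two corresponding events by Lemma \ref{shrink}(2).
\end{enumerate}

Moves (a) and (b) create no new thick or thin surfaces. Each removes a thick surface, and neither increases $\gamma$ or the number of critical points on the boundary. After move (c) there are at most $C_0M$ such critical points.

In move (c), the surface $P$ disappears. Every new thick or thin surface is a component of $P|_D$, $P|_{D'}$, or $P|_{D\cup D'}$. Call these the \defn{children} of $P$. No child is closed. Indeed, a closed child could only arise if $\bd D$ and $\bd D'$ were parallel essential circles in the planar surface $P$. They would then give a sphere in $V$ separating components of $\bd P$, although $\bd V$ is connected. Since $P$ is planar and the discs are essential, each child has fewer boundary circles than $P$.

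A cut along a circle lowers $b_1$ by one, a cut along a nonseparating arc lowers it by one, and a cut along a separating arc preserves it. An arc that is nonseparating in $P|_D$ is nonseparating in $P$. Therefore
\[
b_1(P|_D)+b_1(P|_{D'})-b_1(P|_{D\cup D'})\leq b_1(P),
\]
and move (c) does not increase $\gamma$. So the pair remains $M$-bounded throughout.

Each move removes a thick surface and adds at most finitely many thick surfaces with fewer boundary circles. The process therefore terminates, giving (1) and (2).

For (3), we construct a tether to every boundary circle of every thick or thin surface, at every step. As long as a surface survives, the function is unchanged near it. Its tethers can then be extended across each new collar by level arcs, which merely prolong their last level arc. When $P$ has children, each boundary circle of a child is joined to $\bd P$ by a monotone arc in the boundary of the handlebody, away from $D\cup D'$. Extend a tether for $P$ by a level arc in $\bd P$ followed by this monotone arc. The result is again isotopic to a fiber, and the length has grown by a bounded amount. Later moves change the function only further inside.

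The number of boundary circles drops with each generation, so every surface has fewer than $M$ ancestors. Every tether thus has length $O(M)$, however many moves were made.
\end{proof}

\section{Concluding Arguments}\label{sec:conclude}

A \defn{tethered spine} of a handlebody is a spine together with an arc to the boundary that is a fiber of the complementary collar. For a ball, we allow it to be a single boundary point.

\begin{proof}[Proof of Theorem \ref{spines}]
Put a spine of $V$ in minimal bridge position and take a thin regular neighborhood. A tree with $k$ endpoints on the bridge sphere contributes one extremum and $k-1$ saddles to the boundary. The total is $4\br(V)$, so $\br(\bd V)\leq\br(V)$.

For the other inequality, let $N=4\br(\bd V)$. By Lemma \ref{adapt}, choose $f$ so that $(V,f)$ is $N$-bounded, with $N$ critical points on $\bd V$. Apply Proposition \ref{stage} to obtain $(V',f')$ and $\Delta$. Remove a thin slab around $\Delta$ from $V'$, and round the two scars into a maximum and a minimum. This gives one or two handlebodies of smaller genus. Each is $N$-bounded, since $\gamma$ is a sum of nonnegative terms over the upper bodies. Continue in the same way in every handlebody that is not a ball.

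There are at most $2h-1$ cuts, and each adds two critical points. Hence every handlebody that arises has $O(N)$ critical points on its boundary. Each later change to the function takes place inside one of the handlebodies and is trivial near its boundary.

Now construct tethered spines in the reverse order. Suppose that the handlebodies obtained by cutting $V'$ have tethered spines. On the boundary of each, use Lemma \ref{skeleton} to join the end of the tether to the center of each scar by a tree of length $O(N)$. Add a monotone arc through the slab. The resulting graph is a spine of $V'$, and hence of $V$. Join the midpoint of the new arc to $\bd\Delta$ by a level radius, and continue along the tether from Proposition \ref{stage}. This gives a tethered spine of $V$.

Each cut adds $O(N)$ to the total length. So $V$ has a spine of length $O(hN)$ with respect to a spherical function. Delete any hanging trees and apply Lemma \ref{length}.
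\end{proof}

\begin{proof}[Proof of the Main Theorem]
Every compressing disc for $\bd V$ in $S^3$ lies in $V$, and so meets $T$ at least $\omega$ times. Apply Theorem \ref{surfaces}(1) to $\bd V$, followed by Theorem \ref{spines}.
\end{proof}

\section{Examples}\label{sec:examples}

We build a handlebody that runs $h$ times along a knot $K$, through nested tubes. It contains a knot with many strands in the innermost tube and only one strand in each of the others.

\begin{proof}[Proof of Theorem \ref{examples}]
Let $W$ be a solid torus with meridian disc $D$. In the interior of $D$, choose a disc $A_1$ surrounded by disjoint concentric annuli $A_2,\dots,A_h$. Let $B$ be the ball obtained by removing $D\times(-1,1)$ from $W$. Choose disjoint arcs in $B$ joining $A_i\times\{1\}$ to $A_{i+1}\times\{-1\}$, with indices modulo $h$. By Myers' theorem \cite{Myers}, any system of arcs in a ball is homotopic, relative to its endpoints, to one whose exterior is irreducible and has incompressible boundary. Choose the arcs to have this property.

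Let $V$ be the union of the sets $A_i\times[-1,1]$ with a neighborhood of the arcs. It is a handlebody of genus $h$. The image of $H_1(V)$ in $H_1(W)=\mathbb Z$ is $h\mathbb Z$.

The exterior of $V$ in $W$ is obtained from the exterior of the arcs by gluing $h$ pairs of incompressible annuli. Its boundary is incompressible. Otherwise, an innermost circle and outermost arc argument would give a compressing disc in the exterior of the arcs. Embed $W$ in $S^3$ with nontrivial core $K$. Then $\bd V$ is incompressible in the exterior of $V$ in $S^3$.

\medskip
\noindent\textbf{Claim 1:} $\br(\bd V)\geq h\,\br(K)$.

Take any height function that is Morse on $\bd V$. The graph in Lemma \ref{skeleton} contains an embedded cycle with nonzero winding number in $W$. This winding number is a multiple of $h$, so by Schubert's theorem the cycle has at least $h\,\br(K)$ local minima. Thus $\bd V$ has at least $h\,\br(K)$ minima, and symmetrically at least as many maxima. It has more saddles than extrema. This proves the claim.

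\medskip
The handlebody $V$ has a spine $\Gamma$ consisting of a cycle through vertices $v_2,\dots,v_h$, with a loop $y_v$ at each vertex $v=v_i$ representing the core of $A_i$. Orient the cycle. Fix $k\geq 1$, and for each edge $e$ of the cycle, running from $v$ to $v'$, consider the path
\[
(e\,y_{v'}\,e^{-1}\,y_v)^k\,e.
\]
Concatenate these paths around the cycle, and let $T\subset V$ be a knot in the resulting homotopy class. Each $y_{v_i}$ can be traversed on either side of $A_i\times\{0\}$. So we may choose $T$ to meet $A_1\times\{0\}$ in $2k+1$ points and each other $A_i\times\{0\}$ in one point. It meets $D$ in $2k+h$ points.

Put $K$ in minimal bridge position and place the ball $B$ along a short monotone arc of $K$. This shows that
\[
\br(T)\leq(2k+h)\,\br(K)+c_k,
\]
where $c_k$ does not depend on $K$.

\medskip
\noindent\textbf{Claim 2:} Every essential disc $D'$ of $V$ meets $T$ at least $2k$ times.

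We use Whitehead graphs \cite{Whitehead}. At a vertex of $\Gamma$, let $a$ and $b$ be the two directions along the cycle and let $y^\pm$ be the two directions along the loop. The reduced path of $T$ makes each of the turns $\{a,y^+\}$, $\{y^+,b\}$, $\{b,y^-\}$, $\{y^-,a\}$ at least $k$ times. These four turns form a 4-cycle on the directions.

A lift of $D'$ to the universal cover divides the ends of the tree $\widetilde\Gamma$ into two nonempty open sets, which we think of as two colors. A lift of $T$ whose ends have different colors meets the lift of $D'$. Distinct such lifts give distinct points of $T\cap D'$.

A \emph{branch} is one side of an edge of $\widetilde\Gamma$. It is \emph{mixed} if it has ends of both colors. By compactness of the space of ends, each mixed branch contains a minimal one. At the root of a minimal mixed branch, the three sub-branches are unmixed and both colors occur. A 4-cycle remains connected when a vertex is deleted. So at least $k$ lifts of $T$ have ends of different colors, both in this branch.

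If the complementary branch is also mixed, it supplies $k$ more such lifts. If it is not, then all four branches at the root are unmixed. At least two edges of the 4-cycle then join different colors, which again gives $2k$ lifts. This proves the claim.

\medskip
Take $\omega=2k$. We may assume that $c\geq 0$. Then
\[
\br(\bd V)-c\,\frac{\br(T)}{\omega}\geq\left(h-c\,\frac{2k+h}{2k}\right)\br(K)-\frac{c\,c_k}{2k}.
\]
Since $c<h$, the coefficient of $\br(K)$ is positive for large $k$. Fix such a $k$ and choose $K$ with sufficiently large bridge number.
\end{proof}

\section{Potential generalizations}

The extra factor of $h$ in Theorem \ref{spines} arises because each cut is given its own tree and tether. We know of no handlebody with $\br(V)>\br(\bd V)$. A bound $\br(V)\leq C\,\br(\bd V)$ would show that the best coefficient in the Main Theorem has order exactly $h$. We also do not know whether the additive term of order $h^2$ in Theorem \ref{surfaces}(1) is needed.

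It is natural to ask for versions involving bridge surfaces of positive genus. Our proof uses that level spheres have innermost discs, both to count junctions and to count irregular folds. It also uses that the surface $F$ in Section \ref{sec:untangle} is planar. Level surfaces of positive genus need not contain disc regions at all. This is already visible for genus one bridge number, where torus knot companions are exceptional \cite{TT}.

\begin{thebibliography}{99}

\bibitem{Bachman} D. Bachman, \emph{Heegaard splittings with boundary and almost normal surfaces}, Topology Appl. 116 (2001).

\bibitem{Blair} R. Blair, \emph{Bridge number and Conway products}, Algebr. Geom. Topol. 10 (2010).

\bibitem{CG} A. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. 27 (1987).

\bibitem{CP} N. Chantis and P. Pongtanapaisan, \emph{Bridge numbers of virtual graphs and handlebody-links}, arXiv:2609.06860.

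\bibitem{EM} M. Eudave-Mu\~noz, \emph{Incompressible surfaces and $(1,2)$-knots}, Geom. Topol. Monogr. 12 (2007).

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. 26 (1987).

\bibitem{KM} N. H. Kuiper and W. H. Meeks III, \emph{Total curvature for knotted surfaces}, Invent. Math. 77 (1984).

\bibitem{MSTW} J. Matou\v{s}ek, E. Sedgwick, M. Tancer, and U. Wagner, \emph{Untangling two systems of noncrossing curves}, Israel J. Math. 212 (2016); arXiv:1302.6475.

\bibitem{Myers} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).

\bibitem{Oz3} M. Ozawa, \emph{Closed incompressible surfaces of genus two in 3-bridge knot complements}, Topology Appl. 156 (2009).

\bibitem{OzWaist} M. Ozawa, \emph{Waist and trunk of knots}, Geom. Dedicata 149 (2010).

\bibitem{OzRep} M. Ozawa, \emph{Bridge position and the representativity of spatial graphs}, Topology Appl. 159 (2012).

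\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds}, Contemp. Math. 164 (1994).

\bibitem{Schubert} H. Schubert, \emph{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954).

\bibitem{Schultens} J. Schultens, \emph{Additivity of bridge numbers of knots}, Math. Proc. Cambridge Philos. Soc. 135 (2003).

\bibitem{TT} S. A. Taylor and M. Tomova, \emph{The genus 1 bridge number of satellite knots}, arXiv:2401.01834.

\bibitem{Whitehead} J. H. C. Whitehead, \emph{On certain sets of elements in a free group}, Proc. London Math. Soc. 41 (1936).

\end{thebibliography}

\end{document}
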